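\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}

\numberwithin{equation}{section}

\title[Strichartz estimates on compact symmetric spaces]{A short proof of the Strichartz estimate on compact globally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Zhang's scale-invariant Strichartz estimate on a compact globally symmetric space of rank $r$, for all $2+8/r\leq p<\infty$. A transference inequality bounds the Schr\"odinger kernel by a theta series on the $r$-torus. The Euclidean $TT^*$ argument then applies, with no decomposition of the time interval. The same kernel bound yields Zhang's estimates for Laplace--Beltrami eigenfunctions in rank at least five.
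\end{abstract}

\maketitle

\section{Introduction}

\subsection{Strichartz estimates on compact manifolds}
Let $M$ be a compact Riemannian manifold of dimension $d$, with Laplace--Beltrami operator $\Delta$, and let $I$ be a bounded interval. The scale-invariant Strichartz estimate for the Schr\"odinger equation is
\begin{align}\label{Stri}
\|e^{it\Delta}f\|_{L^p(I\times M)}\leq C\|f\|_{H^{d/2-(d+2)/p}(M)}.
\end{align}
It is a basic tool for solving nonlinear Schr\"odinger equations down to the critical regularity. The exponent $p$ is understood to be finite, since $H^{d/2}(M)\not\subset L^\infty(M)$.

On square tori, Bourgain \cite{Bou93} proved \eqref{Stri} in a range of $p$ by the circle method. The full range $p>2+4/d$ on rectangular tori follows from the decoupling theorem of Bourgain and Demeter \cite{BD15} and the work of Killip and Visan \cite{KV16}. On a general compact manifold, Burq, G\'erard and Tzvetkov \cite{BGT04} obtained estimates that lose derivatives relative to scaling. Herr \cite{Her13} proved \eqref{Stri} for $p>4$ on three-dimensional Zoll manifolds.

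Zhang carried Bourgain's method over to compact Lie groups \cite{Zha20} and then to all compact globally symmetric spaces \cite{Zha21}, obtaining the range $p\geq 2+8/r$ in rank $r$. A finer analysis of the kernel gives larger ranges on compact semisimple groups \cite{ZhaF} and on products of odd-dimensional spheres \cite{ZhaS}. For general symmetric spaces, the only proof we know of is the one in \cite{Zha21}.

\subsection{Main results}
The purpose of this article is to give a simpler proof of the main theorem of \cite{Zha21}. The conventions on the metric are recalled in Definition \ref{space}.

\begin{thm}[{\cite[Theorem 1]{Zha21}}]\label{Main}
Let $M$ be a compact globally symmetric space of dimension $d$ and rank $r$, with its canonical metric. Then \eqref{Stri} holds whenever $2+\frac8r\leq p<\infty$.
\end{thm}

A few more lines give the second theorem of that paper.

\begin{thm}[{\cite[Theorem 2]{Zha21}}]\label{Eigen}
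Let $M$ be as above, with $r\geq5$, and let $p>2+\frac{8}{r-4}$. If $\Delta f=-N^2f$ with $N\geq1$, then
$$\|f\|_{L^p(M)}\leq CN^{\frac{d-2}{2}-\frac dp}\|f\|_{L^2(M)}.$$
\end{thm}

The proof in \cite{Zha21} has three stages. It first quotes Clerc's formula for spherical functions \cite{Cle88}, which is phrased through the multivalued complexified Iwasawa decomposition. It then applies Weyl differencing to a weighted sum over the Weyl chamber, where repeated summation by parts produces up to $5^r$ terms to be estimated. Finally it splits the kernel along a Farey dissection into a two-parameter family of pieces, and interpolates space-time bounds for each piece. We replace these stages as follows.

\begin{enumerate}
\item Two identities between matrix coefficients give all that is needed of Clerc's formula (Lemma \ref{Clerc}).
\item The Cauchy kernel of the polydisc removes the spherical functions, the weights and the walls of the chamber in one step (Proposition \ref{transfer}). What remains is a Gaussian sum over all of $\Z^r$, which has no boundary terms.
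\item This sum is controlled by the length of the shortest vector of a planar lattice. The reciprocal of that length lies in weak $L^2$ as a function of time, so one application of the weak Young inequality replaces the circle method.
\end{enumerate}

The endpoint $p=2+8/r$ needs no separate treatment. By comparison, the dyadic summation in Section 3.4 of the arXiv version of \cite{Zha21} requires $p>2+8/r$, and on groups the endpoint is reached in \cite{Zha20} through Bourgain's level set estimates. Apart from textbook material, the only result we quote is the Littlewood--Paley inequality on compact manifolds, which \cite{Zha21} also uses.

Several of the ideas are borrowed. Lemma \ref{Clerc} is Clerc's result, and the identities in its proof are classical. Its use for the Schr\"odinger kernel is due to Zhang \cite{Zha21}, as is the observation that certain linear factors in Weyl's dimension formula prevent a logarithmic loss. Bounding theta series by short lattice vectors is a method of G\"otze \cite{Got04}; see also \cite{BGHM22}, and \cite{CM16} for the resulting tail bounds. Our last step is the Euclidean argument of Ginibre and Velo \cite{GV92}. Guo, Oh and Wang \cite[Proposition 2.3]{GOW14} used a related duality argument with Young's inequality on two-dimensional tori, for $p>12$. Our contribution is Proposition \ref{transfer} and the way these ingredients are combined.

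Section \ref{analysis} contains the Lie theory and ends with the transference inequality. Section \ref{linear} proves the kernel bound and both theorems.

Throughout, $e(x)=e^{2\pi ix}$, and Haar measures have total mass one. For $n\in\Z_{\geq0}^r$ and $z\in\C^r$ we put $|n|_1=n_1+\cdots+n_r$ and $z^n=z_1^{n_1}\cdots z_r^{n_r}$. Constants implied by $\lesssim$ may depend on $M$, $p$ and $I$, but never on the frequency $N$ or the time $t$.

\section{Harmonic analysis on symmetric spaces of compact type}\label{analysis}

\subsection{Structure theory}
Let $\mathfrak g=\mathfrak k+\mathfrak p$ be a Cartan decomposition of a real semisimple Lie algebra, with involution $\theta$. Let $G_\C$ be the simply connected group with Lie algebra $\mathfrak g_\C$. Denote by $G$, $K$, $U$ its connected subgroups with Lie algebras $\mathfrak g$, $\mathfrak k$, $\mathfrak k+i\mathfrak p$. The involution $\theta$ lifts to a holomorphic automorphism of $G_\C$ that preserves $G$ and $U$. The simply connected symmetric spaces of compact type are the quotients $U/K$.

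\begin{defn}\label{space}
A compact globally symmetric space with its canonical metric is a manifold with a finite Riemannian cover $\T^{r_0}\times U/K$. Here $U/K$ carries the Killing metric, and $\T^{r_0}=\R^{r_0}/2\pi\Z^{r_0}$ carries a flat metric with rational coefficients. Either factor may be absent.
\end{defn}

Lifting functions to a finite cover commutes with $\Delta$ and multiplies the norms in Theorems \ref{Main} and \ref{Eigen} by constants. We therefore assume $M=\T^{r_0}\times U/K$, which is the setting of \cite{Zha21}. In the rest of this section there is no torus factor.

Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, so that $d=\dim\mathfrak p$ and $r=\dim\mathfrak a$. Extend it to a Cartan subalgebra $\mathfrak d+\mathfrak a$ of $\mathfrak g$ with $\mathfrak d\subset\mathfrak k$, and choose compatible orderings of the roots and the restricted roots. Let $\Phi^+$ be the set of positive roots of $\mathfrak g_\C$, let $\rho$ be half their sum, and let $\gamma_1,\dots,\gamma_r$ be the simple restricted roots. Write $G=KAN_+$ for the Iwasawa decomposition. Exactly $\dim N_+=d-r$ elements of $\Phi^+$ have nonzero restriction to $\mathfrak a$. The Killing form induces an inner product $(\cdot,\cdot)$ on weights, which is rational on integral weights \cite[\S8.5, \S13.1]{Hum72}.

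\subsection{Fourier series}\label{series}
We use the Cartan--Helgason theorem in the following form; see \cite[Chapter V, \S4]{Hel00} and \cite[Chapter II, \S4]{Hel08}. There are dominant integral weights $w_1,\dots,w_r$, vanishing on $\mathfrak d$, with $(w_i,\gamma_j)=0$ for $i\neq j$ and $(w_j,\gamma_j)>0$. The irreducible unitary representations $\pi_n$ of $U$ having a nonzero $K$-fixed vector are those of highest weight
$$\lambda_n=n_1w_1+\cdots+n_rw_r,\qquad n\in\Z_{\geq0}^r.$$
In each of them the $K$-fixed vectors form a line, spanned by a unit vector $\eta_n$.

Let $d_n=\dim\pi_n$, and let $\varphi_n(u)=\langle\pi_n(u)\eta_n,\eta_n\rangle$ be the spherical function. The operators $P_nf=d_nf*\varphi_n$ are mutually orthogonal projections on $L^2(U/K)$ whose sum is the identity, and
\begin{align}\label{eigenvalue}
-\Delta P_n=E(n)P_n,\qquad E(n)=(\lambda_n,\lambda_n)+2(\lambda_n,\rho).
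\end{align}

\begin{lem}[{cf.\ \cite[Section 3.2]{Zha21}}]\label{dimension}
The dimension $d_n$ is a polynomial in $n$ of degree $d-r$, and its homogeneous part of top degree is divisible by $n_1\cdots n_r$.
\end{lem}

\begin{proof}
Weyl's formula reads $d_n=\prod_{\beta\in\Phi^+}\bigl(1+(\lambda_n,\beta)/(\rho,\beta)\bigr)$. The nonconstant factors come from the $d-r$ roots with $\beta|_{\mathfrak a}\neq0$. For each $j$ some $\beta$ restricts to $\gamma_j$, and then $(\lambda_n,\beta)=(w_j,\gamma_j)n_j$.
\end{proof}

\subsection{Spherical functions}
The spherical functions are the moments of a probability measure on the closed unit polydisc.

\begin{lem}[Clerc \cite{Cle88}]\label{Clerc}
There is a continuous map $z:U\to\C^r$, with $|z_j|\leq1$ for all $j$, such that
$$\varphi_n(u)=\int_Kz(uk)^n\,dk,\qquad u\in U,\ n\in\Z_{\geq0}^r.$$
\end{lem}

\begin{proof}
Extend $\pi_n$ holomorphically to $G_\C$, and let $v_n$ be a unit highest weight vector. For $g\in kaN_+\subset G$, with $k\in K$ and $a\in A$, we have $\pi_n(g)v_n=e^{\lambda_n(\log a)}\pi_n(k)v_n$. Hence
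$$\langle\pi_n(g)v_n,\eta_n\rangle=e^{\lambda_n(\log a)}\langle v_n,\eta_n\rangle,\qquad \|\pi_n(g)v_n\|=e^{\lambda_n(\log a)}.$$
The vectors $\pi_n(g)v_n$ span the representation, so $\langle v_n,\eta_n\rangle\neq0$. Define a holomorphic function on $G_\C$ by
$$\psi_n(g)=\frac{\langle\pi_n(g)v_n,\eta_n\rangle}{\langle v_n,\eta_n\rangle}.$$
On $G$ it equals $e^{\lambda_n(\log a)}$. Also $\pi_n(g)^*=\pi_n(\theta(g)^{-1})$ for $g\in G$, because $\mathfrak k$ acts by skew-Hermitian operators and $\mathfrak p$ by Hermitian ones. Thus on $G$,
$$\psi_{n+m}(g)=\psi_n(g)\psi_m(g),\qquad \psi_n(g)^2=\langle\pi_n(\theta(g)^{-1}g)v_n,v_n\rangle.$$
Both sides of each identity are holomorphic and $G$ is a real form of $G_\C$, so the identities hold on $G_\C$.

The first gives $\psi_n=z^n$, where $z_j$ is the function $\psi$ of highest weight $w_j$. The second gives $|z_j|\leq1$ on $U$, since $\theta(u)^{-1}u\in U$ acts unitarily. Finally, $\int_K\pi_n(k)v_n\,dk=\langle v_n,\eta_n\rangle\eta_n$, so $\int_K\psi_n(uk)\,dk=\varphi_n(u)$.
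\end{proof}

\subsection{Transference from the torus}
The next inequality compares the kernel of an arbitrary multiplier on $U/K$ with the kernel of the same multiplier on the torus. Note that the sum defining $\check c$ runs over the whole lattice.

\begin{prop}\label{transfer}
Let $c\in\ell^1(\Z^r)$ and $\check c(y)=\sum_{n\in\Z^r}c(n)e(n\cdot y)$. Then for $N\geq1$ and $u\in U$,
$$\Bigl|\sum_{n\in\Z_{\geq0}^r}c(n)e^{-|n|_1/N}d_n\varphi_n(u)\Bigr|\lesssim N^{d-r}\sup_{y\in\R^r}|\check c(y)|.$$
\end{prop}

\begin{proof}
By Lemma \ref{Clerc}, the sum on the left is an average of sums $\sum_{n\in\Z_{\geq0}^r}c(n)d_n\zeta^n$ in which $|\zeta_j|\leq e^{-1/N}$ for all $j$. It suffices to bound these. Expand
$$d_n=\sum_{\alpha\in\Z_{\geq0}^r,\ |\alpha|_1\leq d-r}b_\alpha\prod_{j=1}^r\binom{n_j+\alpha_j}{\alpha_j}.$$
This is possible because the product is $n^\alpha/\alpha!$ plus terms of lower degree. For the same reason, Lemma \ref{dimension} shows that if $|\alpha|_1=d-r$ and $b_\alpha\neq0$, then every $\alpha_j\geq1$. Insert $c(n)=\int_{[0,1]^r}\check c(y)e(-n\cdot y)\,dy$ and sum the binomial series:
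\begin{align}\label{Cauchy}
\sum_{n\in\Z_{\geq0}^r}c(n)d_n\zeta^n=\sum_\alpha b_\alpha\int_{[0,1]^r}\frac{\check c(y)\,dy}{\prod_{j=1}^r(1-\zeta_je(-y_j))^{\alpha_j+1}}.
\end{align}
For $0\leq\varrho\leq e^{-1/N}$ and $|x|\leq\frac12$ we have $|1-\varrho e(x)|\gtrsim N^{-1}+|x|$. Therefore
$$\int_0^1\frac{dy_j}{|1-\zeta_je(-y_j)|^{\alpha_j+1}}\lesssim
\begin{cases}N^{\alpha_j},&\alpha_j\geq1,\\ \log 2N,&\alpha_j=0.\end{cases}$$
So the terms of \eqref{Cauchy} with $|\alpha|_1=d-r$ are $\lesssim N^{d-r}\sup|\check c|$. The others are $\lesssim N^{d-r-1}(\log2N)^r\sup|\check c|$, which is no larger up to a constant.
\end{proof}

\section{The Strichartz estimate}\label{linear}

\subsection{The Schr\"odinger kernel}
For real $N\geq1$ put $\omega_N(n)=e^{-\pi|n|^2/(2N^2)}$. On $U/K$ we use the frequency cutoff
$$S_N=\sum_{n}\omega_N(n)e^{-|n|_1/N}P_n.$$
On $\T^{r_0}$, let $S_N$ multiply $e^{in\cdot x}$ by $\omega_N(n)$. On $\T^{r_0}\times U/K$, let $S_N$ be the tensor product of these two operators. In each case $0\leq S_N\leq1$, and $S_N$ commutes with $\Delta$.

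Say that $f$ has \emph{frequency at most $N$} if it is a combination of eigenfunctions of $-\Delta$ with eigenvalues at most $N^2$. Such an $f$ involves only indices $|n|\lesssim N$, where the symbol of $S_N$ is $\gtrsim1$. Hence
\begin{align}\label{factor}
f=S_N^{1/2}h\quad\text{for some $h$ with }\|h\|_{L^2(M)}\lesssim\|f\|_{L^2(M)}.
\end{align}

On each factor of $M$, the eigenvalue of $-\Delta$ indexed by $n$ has the form
\begin{align}\label{quadratic}
E(n)=\frac{\pi}{\mathcal T}\,n\cdot Bn+2\pi\,b\cdot n,
\end{align}
where $b$ is a real vector and $B$ is a positive definite symmetric \emph{integer} matrix. On $U/K$ this follows from \eqref{eigenvalue} and the rationality of $(w_i,w_j)$. On the torus it follows from the rationality of the metric, and $b=0$. We fix one $\mathcal T>0$ that serves for both factors.

Finally, consider the planar lattice of covolume one
$$L_N(t)=\bigl\{\bigl(q/N,\ N(qt-a)\bigr):\ q,a\in\Z\bigr\},$$
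and let $\sigma_N(t)$ be the length of its shortest nonzero vector. The function $\sigma_N$ is even and has period one.

\begin{prop}\label{dispersive}
For all $N\geq1$ and $t\in\R$,
$$\|S_Ne^{it\Delta}\|_{L^1(M)\to L^\infty(M)}\lesssim N^d\bigl(N\sigma_N(t/\mathcal T)\bigr)^{-r/2}.$$
\end{prop}

This is the analogue, for our cutoff, of the major arc bound in \cite[Section 3.1]{Zha21}.

\subsection{Proof of Proposition \ref{dispersive}}
We begin with the properties of $\sigma_N$.

\begin{lem}\label{lattice}
Let $N\geq1$.

\noindent\textup{(i)} $N^{-1}\leq\sigma_N(t)\leq2$ for all $t$.

\noindent\textup{(ii)} $|\{t\in[0,1]:\sigma_N(t)<\varepsilon\}|\leq2\varepsilon^2$ for all $\varepsilon>0$.

\noindent\textup{(iii)} For fixed $\delta>0$, we have $\sum_{v\in L_N(t)}e^{-\delta|v|^2}\lesssim_\delta1/\sigma_N(t)$.
\end{lem}

\begin{proof}
(i) A nonzero lattice vector has length at least $1/N$ if $q\neq0$, and at least $N$ if $q=0$. The upper bound is Minkowski's convex body theorem.

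(ii) We may assume $\varepsilon\leq1$. If $\sigma_N(t)<\varepsilon$, then $\operatorname{dist}(qt,\Z)<\varepsilon/N$ for some integer $1\leq q<\varepsilon N$. Each such $q$ accounts for a subset of $[0,1]$ of measure at most $2\varepsilon/N$.

(iii) Put $\sigma=\sigma_N(t)$. A shortest vector belongs to a basis, so after a rotation the lattice is $\Z(\sigma,0)+\Z(x_0,1/\sigma)$ for some $x_0$. For $\ell>0$ we have $\sum_{k\in\Z}e^{-\delta(k\ell+x)^2}\lesssim_\delta1+1/\ell$, uniformly in $x$. Summing first along the horizontal lines and then over the lines gives the bound $(1+1/\sigma)(1+\sigma)$. By (i), this is $\lesssim1/\sigma$.
\end{proof}

\begin{lem}\label{theta}
Let $B$ be a positive definite symmetric integer $r\times r$ matrix, and set
$$\Theta_N(t,y)=\sum_{n\in\Z^r}\omega_N(n)\,e\Bigl(\frac t2\,n\cdot Bn+n\cdot y\Bigr).$$
Then $|\Theta_N(t,y)|\lesssim_B(N/\sigma_N(t))^{r/2}$ for all $t\in\R$ and $y\in\R^r$.
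\end{lem}

\begin{proof}
Expand $|\Theta_N|^2$ as a sum over pairs $(n+m,n)$, and note that
$$\omega_N(n+m)\omega_N(n)=e^{-\pi|m|^2/(4N^2)}e^{-\pi|n+m/2|^2/N^2}.$$
The triangle inequality in $m$, followed by Poisson summation in $n$, gives
\begin{align*}
|\Theta_N(t,y)|^2&\leq\sum_{m\in\Z^r}e^{-\pi|m|^2/(4N^2)}\Bigl|\sum_{n\in\Z^r}e^{-\pi|n+m/2|^2/N^2}e(t\,n\cdot Bm)\Bigr|\\
&\leq N^r\sum_{m,a\in\Z^r}e^{-\pi|m|^2/(4N^2)}e^{-\pi N^2|tBm-a|^2}.
\end{align*}
The map $m\mapsto q=Bm$ is an injection of $\Z^r$ into itself, and $|q|\leq\|B\||m|$. With $\delta=\pi/(4\|B\|^2)\leq\pi$, the last line is therefore at most
$$N^r\sum_{q,a\in\Z^r}e^{-\delta(|q|^2/N^2+N^2|tq-a|^2)}=N^r\Bigl(\sum_{v\in L_N(t)}e^{-\delta|v|^2}\Bigr)^r.$$
Now apply Lemma \ref{lattice}(iii).
\end{proof}

We can now prove Proposition \ref{dispersive}. On $U/K$, the operator $S_Ne^{it\Delta}$ is convolution with
$$\mathscr K_N(t,u)=\sum_{n\in\Z_{\geq0}^r}c(n)e^{-|n|_1/N}d_n\varphi_n(u),\qquad c(n)=\omega_N(n)e^{-itE(n)}.$$
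Formula \eqref{quadratic} defines $c$ on all of $\Z^r$, and $\check c(y)=\Theta_N(-t/\mathcal T,\,y-tb)$. Proposition \ref{transfer} and Lemma \ref{theta} give
$$|\mathscr K_N(t,u)|\lesssim N^{d-r}\bigl(N/\sigma_N(t/\mathcal T)\bigr)^{r/2}=N^d\bigl(N\sigma_N(t/\mathcal T)\bigr)^{-r/2}.$$
On a torus the kernel is $\Theta_N(-t/\mathcal T,x/2\pi)$ itself, and Lemma \ref{theta} gives the same bound with $d=r$. On a product the kernels multiply, while dimensions and ranks add. \qed

\subsection{Proof of Theorem \ref{Main}}
Let $2\leq p\leq\infty$, let $p'$ be the conjugate exponent, and put $\kappa=\frac r2(1-\frac2p)$. Riesz--Thorin interpolation between Proposition \ref{dispersive} and $\|S_Ne^{it\Delta}\|_{L^2\to L^2}\leq1$ gives
$$\|S_Ne^{it\Delta}\|_{L^{p'}\to L^p}\lesssim k(t):=N^{d(1-2/p)}\bigl(N\sigma_N(t/\mathcal T)\bigr)^{-\kappa}.$$
Let $F$ be a bounded function on $I\times M$. Expanding the square, we obtain
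\begin{align}\label{TT}
\Bigl\|\int_IS_N^{1/2}e^{-it\Delta}F(t)\,dt\Bigr\|_{L^2(M)}^2\lesssim\int_I\!\int_Ik(t-\tau)\|F(t)\|_{L^{p'}(M)}\|F(\tau)\|_{L^{p'}(M)}\,dt\,d\tau.
\end{align}
Only the values of $k$ on the bounded interval $J=I-I$ matter here. By Lemma \ref{lattice}(ii) and periodicity,
\begin{align}\label{weak}
|\{t\in J:\sigma_N(t/\mathcal T)<\varepsilon\}|\lesssim\varepsilon^2,\qquad\varepsilon>0.
\end{align}

Now let $2+8/r\leq p<\infty$, and put $s=\frac d2-\frac{d+2}p$. The lower bound on $p$ says precisely that $\kappa\geq4/p$. Since $N\sigma_N\geq1$, it follows that
$$k(t)\leq N^{2s}\sigma_N(t/\mathcal T)^{-4/p}.$$
The weak Young inequality \cite[Section 4.3]{LL01} states that if $2<p<\infty$, and $W\geq0$ is a function on $\R$ with $|\{W>x\}|\leq C_0x^{-p/2}$ for all $x>0$, then
$$\iint W(t-\tau)|\phi(t)||\phi(\tau)|\,dt\,d\tau\lesssim_{p,C_0}\|\phi\|_{L^{p'}(\R)}^2.$$
By \eqref{weak}, it applies to $W(t)=\mathbf 1_J(t)\,\sigma_N(t/\mathcal T)^{-4/p}$, with $C_0$ independent of $N$. So the right side of \eqref{TT} is $\lesssim N^{2s}\|F\|_{L^{p'}(I\times M)}^2$. By duality and \eqref{factor}, every $f$ of frequency at most $N$ satisfies
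\begin{align}\label{localized}
\|e^{it\Delta}f\|_{L^p(I\times M)}\lesssim N^s\|f\|_{L^2(M)}.
\end{align}

It remains to sum over frequencies. For general $f$, let $f=\sum_{j\geq0}f_j$ be a smooth dyadic decomposition with respect to $\sqrt{-\Delta}$, so that $f_j$ has frequency $\lesssim2^j$. The Littlewood--Paley inequality \cite[Corollary 2.3]{BGT04} states that $\|f\|_{L^p(M)}^2\lesssim\sum_j\|f_j\|_{L^p(M)}^2$ for $2\leq p<\infty$. Apply it to $e^{it\Delta}f$, take the $L^{p/2}(I)$ norm, and use \eqref{localized}:
$$\|e^{it\Delta}f\|_{L^p(I\times M)}^2\lesssim\sum_j\|e^{it\Delta}f_j\|_{L^p(I\times M)}^2\lesssim\sum_j2^{2js}\|f_j\|_{L^2(M)}^2\lesssim\|f\|_{H^s(M)}^2.$$
This is \eqref{Stri}. \qed

\subsection{Proof of Theorem \ref{Eigen}}
Take $I=[0,1]$. The hypothesis on $p$ says that $\kappa>2$. Since $N\sigma_N\geq1$, the bound \eqref{weak} gives
$$\int_J\bigl(N\sigma_N(t/\mathcal T)\bigr)^{-\kappa}dt\lesssim\int_0^1x^{\kappa-1}(Nx)^{-2}\,dx\lesssim N^{-2}.$$
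By the ordinary Young inequality, the right side of \eqref{TT} is then $\lesssim N^{d-2-2d/p}\|F\|_{L^2(I,L^{p'}(M))}^2$. By duality and \eqref{factor},
$$\|e^{it\Delta}f\|_{L^2(I,L^p(M))}\lesssim N^{\frac{d-2}2-\frac dp}\|f\|_{L^2(M)}$$
for all $f$ of frequency at most $N$. If $\Delta f=-N^2f$, the left side equals $\|f\|_{L^p(M)}$. \qed

\begin{rem}
The proofs never use that the flow is periodic in time. Both theorems therefore remain true on a product $M_1\times\cdots\times M_l$ of spaces $\T^{r_0}$ and $U/K$ as above, when the metric of each $M_i$ is multiplied by an arbitrary positive constant. Indeed, each factor has its own constant $\mathcal T_i$. Multiplying the kernels gives Proposition \ref{dispersive} with $\min_i\sigma_N(t/\mathcal T_i)$ in place of $\sigma_N(t/\mathcal T)$. This minimum is still at least $1/N$ and still satisfies \eqref{weak}.
\end{rem}

\end{document}
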